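\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Hc}{\mathcal H}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}

\begin{document}
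\title{Test, multiplier and invariant ideals by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henriques and Varbaro computed the multiplier ideals of all invariant ideals in $\Sym(V\otimes W^*)$, $\Sym(\Sym^2V)$ and $\Sym(\bigwedge^2V)$. We derive their formula, in the three cases at once, from a single change of variables: Gaussian elimination. The proof uses no reduction modulo $p$, no straightening law and no description of integral closures or symbolic powers.

We also give a short proof of their general formula for test ideals, and apply it to sums of products of determinantal or Pfaffian ideals in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a polynomial ring $S$ over a field of characteristic $0$. Membership in a \emph{multiplier ideal} $\Jc(\lambda\bu I)$ is decided by one inequality for each divisorial valuation, and it is rare that these inequalities can be solved explicitly. Henriques and Varbaro \cite[Theorems 4.7--4.9]{HV} computed $\Jc(\lambda\bu I)$ for every $G$-invariant ideal $I$ in the following cases:
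\begin{itemize}
\item[(i)] $S=\Sym(V\otimes W^*)$ and $G=\GL(V)\times\GL(W)$;
\item[(ii)] $S=\Sym(\Sym^2V)$ and $G=\GL(V)$;
\item[(iii)] $S=\Sym(\bigwedge^2V)$ and $G=\GL(V)$.
\end{itemize}
If $I_1,\ldots,I_r$ are the determinantal (or Pfaffian) ideals of $S$, their formula reads
\[\Jc(\lambda\bu I)=\sum_{a\in P}\ \bigcap_{i=1}^r I_i^{(\lfloor\lambda a_i\rfloor+1-\height(I_i))},\]
where $P$ is a polytope built from the Young diagrams of the generators of $I$. The purpose of this paper is to give a simpler proof (Theorem \ref{thm:mult}).

The proof in \cite{HV} has four stages. First, $I$ is replaced by a sum of products of determinantal ideals with the same integral closure, using \cite{DEP,Ab,AD}. Second, the symbolic powers of the $I_i$ and the integral closures of such sums are described in positive characteristic, by standard monomial theory and an extension of the arguments of \cite{Br}. Third, the test ideals are computed. Finally, the theorem of Hara and Yoshida \cite{HY} carries the result back to characteristic $0$.

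None of these stages occurs in our proof. Gaussian elimination gives birational coordinates in which every invariant ideal is a monomial ideal and the Jacobian is a monomial. By pivoting, every valuation has a $G$-translate which is nonnegative on these coordinates. What remains is a comparison of linear inequalities. We quote only two facts about $S$, and both already underlie the statement: the $I_i$ are prime, and $S$ has its classical decomposition into irreducible representations.

Test ideals are thus not needed for the formula above, but they are the other main subject of \cite{HV}, and we treat them as well:
\begin{itemize}
\item[(i)] The general formula \cite[Theorem 4.3]{HV} is Theorem \ref{thm:test}, under a slightly weaker hypothesis. As in \cite{HV}, the lower bound comes from multiplying by $F^{q-1}$, where $F$ has a square-free initial monomial, but one Frobenius power now replaces two nested ones. The upper bound is a count of exponents, without Skoda's theorem or local cohomology.
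\item[(ii)] The formulas for sums of products of determinantal or Pfaffian ideals \cite[Corollaries 4.4--4.6]{HV} are Corollary \ref{cor:test}. Here the theorems on integral closures are replaced by an inequality between valuations (Lemma \ref{lem:val}).
\end{itemize}

Several of our tools come from earlier work.
\begin{itemize}
\item[(i)] The change of variables is a standard chart of the iterated blow-up of the rank loci; see Vainsencher \cite{Va} and, for symmetric and skew-symmetric matrices, Gaube and Schober \cite{GS}. Johnson \cite{Jo} used this blow-up to compute the multiplier ideals of a single generic determinantal ideal, and her method is the closest to ours. We need just one chart, and we construct no resolution.
\item[(ii)] Moving valuations into one chart is a familiar device for spherical varieties (cf.\ \cite{BLV}). Docampo \cite{Do} studied arcs of matrices through their Smith normal form. The final convexity step is the one in Howald's theorem on monomial ideals \cite{Ho}. The Rees valuations of invariant ideals are described, in terms of polyhedra, in \cite{BDHM}.
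\item[(iii)] The polynomial $F$ of Lemma \ref{lem:F} is that of Miller, Singh and Varbaro \cite{MSV} for generic matrices, and that of \cite{HV} in the other two cases.
\end{itemize}

Section \ref{sec:basics} fixes the notation. Sections \ref{sec:gauss} and \ref{sec:mult} contain the whole proof in characteristic $0$, and Section \ref{sec:test} deals with positive characteristic.

\section{Setting the stage}\label{sec:basics}

Let $K$ be a field, $S=K[x_1,\ldots,x_N]$, and $\lambda$ a positive real number. Inequalities between vectors, strict or not, are required in every coordinate. A \emph{valuation} will be a discrete valuation $w$ of $\Frac(S)$ with value group $\ZZ$ which is nonnegative on $S$. For an ideal $I$ we put $w(I)=\min\{w(f):f\in I\}$.

If $\pp$ is a nonzero prime of $S$, then $\ord_\pp(f)=\sup\{s:f\in\pp^{(s)}\}$ is a valuation, because $S_\pp$ is regular. We agree that $\pp^{(s)}=S$ for $s\le 0$. Once nonzero primes $\pp_1,\ldots,\pp_r$ are fixed, we write
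\[v=(v_1,\ldots,v_r)=(\ord_{\pp_1},\ldots,\ord_{\pp_r}),\qquad h=(h_1,\ldots,h_r)=(\height(\pp_1),\ldots,\height(\pp_r)),\]
and, for $b\in\RR^r$,
\[Q(b)=\bigcap_{i=1}^r\pp_i^{(\lfloor b_i\rfloor+1-h_i)}=\{f\in S: v(f)+h>b\}.\]

\subsection{Multiplier ideals}
Suppose that $K$ has characteristic $0$. A valuation $w$ is \emph{divisorial} if it is the order along a prime divisor $Z$ of a smooth variety with a birational morphism to $\Spec(S)$. Its \emph{log discrepancy} is $A(w)=1+\ord_Z(dx_1\wedge\cdots\wedge dx_N)\ge1$. The usual definition of the multiplier ideals of $I\neq0$ (see \cite[Section 9.2]{La}), read on all log resolutions, says that
\begin{equation}\label{eq:J}
f\in\Jc(\lambda\bu I)\iff w(f)+A(w)>\lambda\, w(I)\ \text{ for all divisorial } w.
\end{equation}
The \emph{log canonical threshold} is $\lct(I)=\sup\{\lambda:\Jc(\lambda\bu I)=S\}$.

\subsection{Young diagrams}\label{sec:young}
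Let $\Hc_r$ be the set of diagrams $\sigma=(\sigma_1\ge\sigma_2\ge\cdots)$ with parts in $\{1,\ldots,r\}$, the empty diagram included. Define $\gamma(\sigma)\in\NN^r$ by
\[\gamma_i(\sigma)=\sum_j\max\{0,\sigma_j-i+1\},\]
and write $\gamma(t)$ if $\sigma$ has the single part $t$. For a nonempty set $\Sigma\subseteq\Hc_r$, let $P_\Sigma$ be the convex hull of $\gamma(\Sigma)$. By Dickson's lemma, $P_\Sigma+\RR^r_{\ge0}$ does not change when $\Sigma$ is replaced by a suitable finite subset. It is therefore a polyhedron whose facets have normal vectors in $\NN^r$, and its interior is $P_\Sigma+\RR^r_{>0}$. Hence, for $b\in\RR^r$,
\begin{equation}\label{eq:convex}
c\cdot b>\lambda\min_{a\in P_\Sigma}c\cdot a\ \text{ for all primitive } c\in\NN^r\quad\Longrightarrow\quad b>\lambda a\ \text{ for some } a\in P_\Sigma.
\end{equation}

\subsection{Determinantal and invariant ideals}\label{sec:matrices}
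The three rings of the introduction are $S=K[X]$, where $X=(x_{jk})$ is a matrix of variables of one of the following types.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{type of } X & G & r & h_i\\ \hline
\text{generic } m\times n,\ m\le n & \GL_m(K)\times\GL_n(K) & m & (m-i+1)(n-i+1)\\
\text{symmetric } n\times n & \GL_n(K) & n & \binom{n-i+2}{2}\\
\text{skew-symmetric } n\times n & \GL_n(K) & \lfloor n/2\rfloor & \binom{n-2i+2}{2}
\end{array}
\]
The group $G$ acts by row and column operations, performed simultaneously in the last two cases. A skew-symmetric matrix has zero diagonal, and \emph{for such a matrix ``$t$-minor'' will always mean the Pfaffian of a principal $2t\times2t$ submatrix}.

For $1\le t\le r$, the ideal $I_t=I_t(X)$ generated by the $t$-minors is $G$-invariant and prime (see \cite{BV} and \cite[Section 4]{JMV}). In this setting $v$ and $Q$ refer to the primes $I_1,\ldots,I_r$, so that $v(gf)=v(f)$ for $g\in G$. Their heights are the numbers $h_i$ of the table, as Lemma \ref{lem:gauss} will confirm. Let $\delta_t$ be the upper left $t$-minor. For $\sigma\in\Hc_r$ and $\Sigma\subseteq\Hc_r$ put
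\[\delta_\sigma=\prod_j\delta_{\sigma_j},\qquad D_\sigma=\prod_jI_{\sigma_j},\qquad D(\Sigma)=\sum_{\sigma\in\Sigma}D_\sigma.\]
Thus $D_\sigma$ is generated by the products of minors of \emph{shape} $\sigma$.

In characteristic $0$ we have $S=\bigoplus_{\sigma\in\Hc_r}M_\sigma$, where the $M_\sigma$ are pairwise nonisomorphic irreducible representations of $G$, and $\delta_\sigma$ is a highest weight vector of $M_\sigma$ (see \cite[Corollary 2.3.3 and Proposition 2.3.8]{We}). In the three cases $M_\sigma$ is $S_\mu V\otimes S_\mu W^*$, $S_\mu V$ and $S_\mu V$, where the column lengths of $\mu$ are respectively
\[(\sigma_1,\sigma_2,\ldots),\qquad(\sigma_1,\sigma_1,\sigma_2,\sigma_2,\ldots),\qquad(2\sigma_1,2\sigma_2,\ldots).\]
An invariant ideal is the sum of the $M_\sigma$ that it contains. So the nonzero invariant ideals are the ideals
\[I(\Sigma)=(M_\sigma:\sigma\in\Sigma),\qquad\emptyset\ne\Sigma\subseteq\Hc_r.\]
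Note that $M_\sigma\subseteq D_\sigma$, since $D_\sigma$ is invariant and contains $\delta_\sigma$. In \cite{HV} the summands are labelled by $\mu$, which is converted to $\sigma$ when the polytope is formed.

\subsection{$F$-pure threshold and test ideals}\label{sec:frob}
Suppose that $K$ has characteristic $p>0$, and let $q$ range over the powers of $p$. Write $J^{[q]}=(f^q:f\in J)$. The \emph{test ideal} $\tau(\lambda\bu I)$ is, for all $q\gg0$, the smallest ideal $J$ with $I^{\lceil\lambda q\rceil}\subseteq J^{[q]}$ (see \cite{BMS}). The \emph{$F$-pure threshold} is $\fpt(I)=\sup\{\lambda:\tau(\lambda\bu I)=S\}$. The Frobenius map of $S$ is flat, so $J\mapsto J^{[q]}$ commutes with finite intersections and colons, and takes $\pp$-primary ideals to $\pp$-primary ideals.

We will also use the valuative criterion for the integral closure: $f\in\overline J$ if and only if $w(f)\ge w(J)$ for all valuations $w$ \cite[Theorem 6.8.3]{HS}.

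\section{Gaussian elimination}\label{sec:gauss}

In this section $K$ is any field and $S=K[X]$ is as in \ref{sec:matrices}. The next lemma extends to all sizes and types the substitution
\[\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}=u_1\begin{pmatrix}1&y_1\\y_2&u_2+y_1y_2\end{pmatrix},\]
under which $I_1$ and $I_2$ become $(u_1)$ and $(u_1^2u_2)$. We write $u^b=u_1^{b_1}\cdots u_r^{b_r}$.

\begin{lemma}\label{lem:gauss}
There is a polynomial ring $T=K[u_1,\ldots,u_r,y_1,\ldots,y_{N-r}]$, with $S\subseteq T\subseteq\Frac(S)$, that has the following properties.
\begin{itemize}
\item[(a)] $\delta_t=u^{\gamma(t)}$ and $I_tT=\delta_tT$ for $t=1,\ldots,r$.
\item[(b)] $dx_1\wedge\cdots\wedge dx_N=\pm u^h\,\omega$, where $\omega=\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_r}{u_r}\wedge dy_1\wedge\cdots\wedge dy_{N-r}$.
\item[(c)] $I_i$ has height $h_i$, and for $0\ne f\in S$ the highest power of $u_i$ dividing $f$ in $T$ is $u_i^{v_i(f)}$.
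\item[(d)] If $X$ is symmetric, assume that $2\neq0$ in $K$. For every valuation $w$ there is $g\in G$ such that $w\circ g$ is nonnegative on $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Take as pivot $u_1=\delta_1$. Let $E=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $X$ is skew-symmetric, and $E=(1)$ otherwise. Define matrices $B,C,X'$ over $\Frac(S)$ by
\begin{equation}\label{eq:step}
X=u_1\begin{pmatrix}E&B\\C&X'+CE^{-1}B\end{pmatrix}
=u_1\begin{pmatrix}1&0\\CE^{-1}&1\end{pmatrix}\begin{pmatrix}E&0\\0&X'\end{pmatrix}\begin{pmatrix}1&E^{-1}B\\0&1\end{pmatrix}.
\end{equation}
If $X$ is symmetric or skew-symmetric, then $C=\pm B^{\mathsf T}$, the two triangular factors are transposes of each other, and $X'$ has the same type as $X$. The pivot and the independent entries of $B,C,X'$ are $N$ elements generating $\Frac(S)$, so they are the variables of a polynomial ring $T_1$, with $S\subseteq T_1\subseteq S[1/u_1]$. The substitution is a unitriangular change of variables combined with the multiplication of $N-1=h_1-1$ variables by $u_1$. Its Jacobian is therefore $\pm u_1^{h_1-1}$. Moreover, with $\delta_0=1$ and $I_0=(1)$, the factorization \eqref{eq:step} gives
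\begin{equation}\label{eq:rec}
\delta_t(X)=u_1^t\,\delta_{t-1}(X'),\qquad I_t(X)T_1=u_1^t\,I_{t-1}(X')T_1.
\end{equation}

Repeat this step on $X'$, with pivot $u_2=\delta_1(X')$, and so on. We obtain polynomial rings $S=T_0\subseteq T_1\subseteq\cdots\subseteq T_r=T$. The $i$-th step is applied to a matrix $X_i$ with $h_i$ independent entries, and the $y_j$ are the independent entries of all the blocks $B$ and $C$. Now (a) follows from \eqref{eq:rec}, and (b) by multiplying the Jacobians.

(c) For degree reasons, $\delta_1,\ldots,\delta_{i-1}$ are units of the local ring $S_{I_i}$. By (a), so are $u_1,\ldots,u_{i-1}$. Hence $S\subseteq T_{i-1}\subseteq S_{I_i}$, and $S_{I_i}$ is a localization of $T_{i-1}$. By \eqref{eq:rec}, its maximal ideal is generated by the prime $\nn\subseteq T_{i-1}$ of the entries of $X_i$, so $S_{I_i}=(T_{i-1})_\nn$. Thus $\height(I_i)=h_i$, and $v_i(f)$ is the lowest degree of a term of $f\in T_{i-1}$ in the entries of $X_i$. In $T$, the entries of $X_i/u_i$ do not involve $u_i$. So the part of $f$ of degree $s$ in the entries of $X_i$ becomes $u_i^s$ times a polynomial free of $u_i$, which proves (c).

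(d) Let $R$ be the valuation ring of $w$. The elimination, run on the matrix $g(X)$, produces the elements $g(u_i)$ and $g(y_j)$. So we must show that, after suitable row and column operations over $K$, it never leaves $R$.

Bring an entry of least value to the pivot position. A permutation does this, unless $X$ is symmetric and the least value occurs only off the diagonal, say at $x_{jk}$. In that case first add row and column $k$ to row and column $j$; the new diagonal entry $x_{jj}+2x_{jk}+x_{kk}$ has least value. Now $X/u_1$ has entries in $R$, hence so do $B$, $C$ and $X'$, and we continue with $X'$. This does not spoil the earlier steps: an operation on $X'$ is induced by the same operation on the last rows and columns of $X$, which fixes $u_1$ and replaces the entries of $B$ and $C$ by $K$-linear combinations of them.
\end{proof}

We record two consequences of (a) and (c). First,
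\begin{equation}\label{eq:shape}
v(f)\ge\gamma(\sigma)\quad\text{for all } f\in D_\sigma.
\end{equation}
Second, let $I$ be $D(\Sigma)$ or, in characteristic $0$, $I(\Sigma)$. Since $(\delta_\sigma:\sigma\in\Sigma)\subseteq I\subseteq D(\Sigma)$, the extension $IT$ is the monomial ideal $(u^{\gamma(\sigma)}:\sigma\in\Sigma)$. So, if $w$ is nonnegative on $T$ and $c=(w(u_1),\ldots,w(u_r))$, then
\begin{equation}\label{eq:val}
w(I)=\min_{a\in P_\Sigma}c\cdot a\qquad\text{and}\qquad w(f)\ge c\cdot v(f)\quad\text{for all } 0\ne f\in S.
\end{equation}

\section{Multiplier ideals of invariant ideals}\label{sec:mult}

The following statement comprises Theorems 4.7, 4.8 and 4.9 of \cite{HV}, one for each row of the table in \ref{sec:matrices}.

\begin{thm}[Henriques--Varbaro]\label{thm:mult}
Let $K$ have characteristic $0$, let $S=K[X]$ be as in \ref{sec:matrices}, and let $\emptyset\ne\Sigma\subseteq\Hc_r$. Then
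\[\Jc(\lambda\bu I(\Sigma))=\sum_{a\in P_\Sigma}\ \bigcap_{i=1}^rI_i^{(\lfloor\lambda a_i\rfloor+1-h_i)}\qquad\forall\ \lambda\in\RR_{>0}.\]
This ideal is generated by the products of minors whose shape $\alpha$ satisfies $\gamma(\alpha)+h>\lambda a$ for some $a\in P_\Sigma$. In particular, with $h_i/0=\infty$,
\[\lct(I(\Sigma))=\max_{a\in P_\Sigma}\ \min_{1\le i\le r}\frac{h_i}{a_i}.\]
\end{thm}

\begin{proof}
Put $I=I(\Sigma)$, $\Jc=\Jc(\lambda\bu I)$ and $Q=\sum_{a\in P_\Sigma}Q(\lambda a)$, and let $Q'$ be the ideal generated by the products of minors in the statement. By \eqref{eq:shape} we have $Q'\subseteq Q$. We show that $Q\subseteq\Jc\subseteq Q'$.

\smallskip
\emph{The inclusion $Q\subseteq\Jc$.} Let $0\ne f\in Q(\lambda a)$ with $a\in P_\Sigma$, and let $w=\ord_Z$ be divisorial. Replacing $(w,f)$ by $(w\circ g,g^{-1}f)$ changes none of $w(f)$, $A(w)$, $w(I)$, $v(f)$. So by Lemma \ref{lem:gauss}(d) we may assume that $w$ is nonnegative on $T$. Put $c_i=w(u_i)$, and let $\pi$ be a local equation of $Z$. At the generic point of $Z$ the forms $dy_j$ and $du_i/u_i-c_i\,d\pi/\pi$ are regular. As $d\pi\wedge d\pi=0$, the form $\omega$ has at most a simple pole along $Z$, and Lemma \ref{lem:gauss}(b) gives $A(w)\ge c\cdot h$. If $c\ne0$, then \eqref{eq:val} yields
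\[w(f)+A(w)\ \ge\ c\cdot(v(f)+h)\ >\ \lambda\,c\cdot a\ \ge\ \lambda\,w(I).\]
If $c=0$, then $w(I)=0<A(w)$. Hence $f\in\Jc$ by \eqref{eq:J}.

\smallskip
\emph{The inclusion $\Jc\subseteq Q'$.} The ideal $\Jc$ is invariant, so it is a sum of modules $M_\alpha$. Fix one of them, and let $c\in\NN^r$ be primitive. Choose a basis $b_1,\ldots,b_r$ of $\ZZ^r$ with $c\cdot b_1=1$ and $c\cdot b_j=0$ for $j>1$, and put $t_j=u^{b_j}$. Then $T\subseteq K[t_1,t_2^{\pm1},\ldots,t_r^{\pm1},y_1,\ldots,y_{N-r}]$, and the order $w$ along $t_1=0$ is a divisorial valuation with $w(u_i)=c_i$. Since $\bigwedge_i du_i/u_i=\pm\bigwedge_j dt_j/t_j$, the form $\omega$ has exactly a simple pole there, so $A(w)=c\cdot h$. For the element $\delta_\alpha=u^{\gamma(\alpha)}$ of $\Jc$, the inequality in \eqref{eq:J} thus reads
\[c\cdot(\gamma(\alpha)+h)>\lambda\min_{a\in P_\Sigma}c\cdot a.\]
By \eqref{eq:convex}, $\gamma(\alpha)+h>\lambda a$ for some $a\in P_\Sigma$. Therefore $M_\alpha\subseteq D_\alpha\subseteq Q'$.

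\smallskip
Finally, the ideals $Q(\lambda a)$ are homogeneous, so their sum is $S$ exactly when one of them contains $1$, that is, when $h>\lambda a$ for some $a\in P_\Sigma$. This gives the threshold. The maximum is attained because $\Sigma$ may be replaced by a finite subset, as in \ref{sec:young}.
\end{proof}

\section{Test ideals}\label{sec:test}

From now on $K$ is any field of characteristic $p>0$. We begin with an arbitrary polynomial ring $S$.

\begin{definition}[{\bf Condition ($\ast'$)}]\label{def:ast}
We say that \emph{condition $(\ast')$} holds for an ideal $I\subseteq S$, nonzero primes $\pp_1,\ldots,\pp_r$ and a set $P\subseteq\RR^r$ when:
\begin{itemize}
\item[(i)] $I^s\subseteq\sum_{a\in P}\{f\in S:v(f)\ge sa\}\subseteq\overline{I^s}$ for all $s\gg0$;
\item[(ii)] some $F\in S$ with $v(F)\ge h$ has a square-free initial monomial for some term order.
\end{itemize}
\end{definition}

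Condition $(\ast)$ of \cite[Definition 4.1]{HV} is the special case in which $P$ is a polytope and the second inclusion in (i) is an equality.

\begin{thm}\label{thm:test}
Under condition $(\ast')$,
\[\tau(\lambda\bu I)=\sum_{a\in P}\ \bigcap_{i=1}^r\pp_i^{(\lfloor\lambda a_i\rfloor+1-h_i)}\qquad\forall\ \lambda\in\RR_{>0}.\]
\end{thm}

\begin{proof}
Put $\tau=\tau(\lambda\bu I)$ and $Q=\sum_{a\in P}Q(\lambda a)$.

\smallskip
\emph{The inclusion $\tau\subseteq Q$.} Suppose that $v(f)\ge\lceil\lambda q\rceil a$ with $a\in P$. As $v(f)\ge0$, also $v(f)\ge q\lambda a$. So in $S_{\pp_i}$ the element $f$ is a combination of monomials $z_1^{n_1}\cdots z_{h_i}^{n_{h_i}}$ of degree at least $q\lambda a_i$ in a regular system of parameters. Such a monomial is divisible by the $q$-th power of a monomial of degree
\[\sum_j\lfloor n_j/q\rfloor>\lambda a_i-h_i.\]
Hence $f\in\big(\pp_i^{(\lfloor\lambda a_i\rfloor+1-h_i)}\big)^{[q]}$, because this ideal is $\pp_i$-primary or equal to $S$. Intersecting over $i$ gives $f\in Q(\lambda a)^{[q]}$. By (i), $I^{\lceil\lambda q\rceil}\subseteq Q^{[q]}$ for $q\gg0$, as required.

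\smallskip
\emph{The inclusion $Q\subseteq\tau$.} Let $0\ne f\in Q(\lambda a)$ with $a\in P$, so that $v(fF)>\lambda a$. Choose large integers $s,d$ with $s/d>\lambda$ and $v(fF)\ge(s/d)a$. By (i), $(fF)^d$ is integral over $I^s$. An equation of integral dependence gives a constant $\ell_0$ such that $(fF)^{d(\ell+\ell_0)}\in I^{s\ell}$ for all $\ell\ge0$. Since $s/d>\lambda$, it follows that
\[(fF)^{q-1}\in I^{\lceil\lambda q\rceil}\subseteq\tau^{[q]}\qquad\text{for } q\gg0.\]
Therefore $F^{q-1}\in\tau^{[q]}:f^q=(\tau:f)^{[q]}$.

If $f\notin\tau$, the ideal $\tau:f$ has a zero over the algebraic closure $\overline K$. Translate this zero to the origin. The initial monomial of $F$ does not change, because a translation adds to each monomial only a combination of its proper divisors. Now $F^{q-1}\in(x_1^q,\ldots,x_N^q)$, although all exponents of its initial monomial are less than $q$. This is a contradiction.
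\end{proof}

We return to $S=K[X]$ as in \ref{sec:matrices}. The next two lemmas provide the two parts of condition $(\ast')$ for $D(\Sigma)$.

\begin{lemma}\label{lem:val}
Let $I=D(\Sigma)$. For every valuation $w$ there is $c\in\NN^r$ for which \eqref{eq:val} holds.
\end{lemma}

\begin{proof}
As $I$ and $v$ are $G$-invariant, this follows from Lemma \ref{lem:gauss}(d), except when $X$ is symmetric and $p=2$.

In that case, let $R$ be the valuation ring of $w$ and $\pi$ a uniformizer. The Smith normal form of $X$ gives integers $0=d_0\le d_1\le\cdots\le d_n$ and $U\in\GL_n(R)$ such that $w(I_t)=d_1+\cdots+d_t$ and $\pi^{d_k}$ divides the $k$-th column of $XU$. Put $c_i=d_i-d_{i-1}$. Then $w(I_t)=c\cdot\gamma(t)$, which gives the formula for $w(I)$.

The $k$-th column of $U^{\mathsf T}XU$ is also divisible by $\pi^{d_k}$. This matrix is symmetric, so its $(j,k)$ entry is divisible by $\pi^{d_{\max(j,k)}}$. Consider
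\[\widetilde X=L^{\mathsf T}\,\big(z_1z_2\cdots z_{\max(j,k)}\,m_{jk}\big)_{j,k}\,L,\]
where the $z_i$, the entries of the $n\times n$ matrix $L$ and the $m_{jk}=m_{kj}$ are new variables. We have shown that $\widetilde X$ specializes to $X$, with $z_i\mapsto\pi^{c_i}$ and the other variables sent into $R$.

On the hyperplane $z_i=0$, the middle factor vanishes outside its upper left $(i-1)\times(i-1)$ block, which is an arbitrary symmetric matrix. So the values of $\widetilde X$ at the $\overline K$-points of this hyperplane are exactly the symmetric matrices of rank less than $i$. Hence, for $\varphi\in S$, the variable $z_i$ divides $\varphi(\widetilde X)$ if and only if $\varphi\in I_i$. Given $0\ne f\in S$, there is $\varphi\notin I_i$ with $\varphi f\in I_i^{v_i(f)}$, and so $z_i^{v_i(f)}$ divides $f(\widetilde X)$. Thus $z^{v(f)}$ divides $f(\widetilde X)$, and specializing gives $w(f)\ge c\cdot v(f)$.
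\end{proof}

\begin{lemma}\label{lem:F}
There is $F\in K[X]$ with $v(F)\ge h$ whose initial monomial, for a suitable term order, is the product of all the variables.
\end{lemma}

\begin{proof}
The variables are the $x_{jk}$, with $j\le k$ if $X$ is symmetric and $j<k$ if $X$ is skew-symmetric. In the generic and symmetric cases, split them into the diagonals $k-j=\text{const}$, and take the lexicographic order that reads the rows from top to bottom, each from left to right. In the skew-symmetric case, use the antidiagonals $j+k=\text{const}$, and read each row from right to left.

For a segment $\Lambda$ of one of these lines, let $F_\Lambda$ be the $|\Lambda|$-minor on the rows and columns of its variables (in the skew-symmetric case, the Pfaffian on their $2|\Lambda|$ indices). The largest variable in $F_\Lambda$ is the top variable $x$ of $\Lambda$, and $F_\Lambda$ is linear in $x$ with coefficient $\pm F_{\Lambda\setminus\{x\}}$. By induction, the initial monomial of $F_\Lambda$ is the product of the variables in $\Lambda$. So the product $F$ of the $F_\Lambda$ over all the full lines has the required initial monomial.

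By \eqref{eq:shape}, $v_i(F)\ge\sum_\Lambda\max\{0,|\Lambda|-i+1\}$. This sum counts the variables that remain when the top $i-1$ are removed from each line. They are the $x_{jk}$ with $j,k\ge i$ in the generic and symmetric cases, and those with $i\le j<k\le n+1-i$ in the skew-symmetric case. In each case there are $h_i$ of them.
\end{proof}

\begin{corollary}[Henriques--Varbaro]\label{cor:test}
Let $S=K[X]$ be as in \ref{sec:matrices} and $\emptyset\ne\Sigma\subseteq\Hc_r$. In every positive characteristic and for all $\lambda\in\RR_{>0}$,
\[\tau(\lambda\bu D(\Sigma))=\sum_{a\in P_\Sigma}\ \bigcap_{i=1}^rI_i^{(\lfloor\lambda a_i\rfloor+1-h_i)},\qquad\fpt(D(\Sigma))=\max_{a\in P_\Sigma}\ \min_{1\le i\le r}\frac{h_i}{a_i}.\]
\end{corollary}

\begin{proof}
We check condition $(\ast')$ for $I=D(\Sigma)$, the primes $I_1,\ldots,I_r$ and $P=P_\Sigma$. Part (ii) is Lemma \ref{lem:F}. The ideal $I^s$ is a sum of products of $s$ ideals $D_\sigma$ with $\sigma\in\Sigma$, so the first inclusion in (i) follows from \eqref{eq:shape} and the convexity of $P_\Sigma$. For the second, let $v(f)\ge sa$ with $a\in P_\Sigma$ and $f\neq0$. By Lemma \ref{lem:val}, every valuation $w$ satisfies
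\[w(f)\ge c\cdot v(f)\ge s\,c\cdot a\ge w(I^s),\]
so $f\in\overline{I^s}$. Now Theorem \ref{thm:test} applies, and the threshold is read off as in Theorem \ref{thm:mult}.
\end{proof}

\begin{remark}
As in \cite{HV}, Corollary \ref{cor:test} can be restated in terms of generators by quoting a classical fact: $S$ has a $K$-basis consisting of products of minors, the standard monomials, and $I_i^{(s)}$ is spanned by those whose shape $\alpha$ has $\gamma_i(\alpha)\ge s$ (see \cite[Section 10]{BV} and \cite[Section 4]{JMV}). It follows that $\tau(\lambda\bu D(\Sigma))$ is generated by the products of minors described in Theorem \ref{thm:mult}. This restatement is our only use of standard monomials, and no result above depends on it.
\end{remark}

\begin{remark}
Theorem \ref{thm:test} also contains the theorem on floating test ideals \cite[Theorem 3.14]{HV}. There one assumes part (ii) of Definition \ref{def:ast}, and that $\overline{I^s}=\bigcap_i\pp_i^{(g_i(s))}$ for $s\gg0$. Put $e_i=\ord_{\pp_i}(I)$. Then $g_i(s)\le se_i$, so part (i) holds with $P=\{e\}$, and $\tau(\lambda\bu I)=Q(\lambda e)$. For a monomial ideal one takes $\pp_i=(x_i)$, $F=x_1\cdots x_N$ and the Newton polytope as $P$, as observed in \cite[Remark 4.10]{HV}.
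\end{remark}

\end{document}
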